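\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\linf}{\lambda_{\mathrm{inf}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}
\title{Limits of diffusions with incompressible drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J25, 35B27, 35J61, 60J60}

\begin{abstract}
Let $\Omega\subset\R^n$, $n\geq3$, be a smooth bounded domain. We determine the closure, in operator norm, of the Green operators $(-\Delta+u\cdot\nabla)^{-1}$ as $u$ ranges over all steady incompressible flows. A linear operator belongs to it if and only if it obeys one inequality, which bounds the diffusive flux through each level set by the source which that set encloses. In particular, steady stirring can imitate arbitrary measure preserving jumps. As consequences we describe all attainable expected exit times and identify the best flow-independent constant in the $L^p$--$L^\infty$ estimate. We also describe the attainable exit times in simply connected planar domains, where the answer is different. Finally, for the explosion problem in dimensions $3\leq n\leq 9$ and in simply connected planar domains, we show that some flow tangential to the boundary minimizes the explosion threshold if and only if the domain is a ball.
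\end{abstract}
\maketitle

\section{Introduction}

An incompressible flow usually helps a diffusing particle to spread. Shear flows and periodic flows raise the effective diffusivity~\cite{Taylor,FP}, and a strong flow without first integrals makes relaxation to equilibrium arbitrarily fast~\cite{BHN,CKRZ}.

A flow can also hold the particle back. The simulations in~\cite{BKJS} indicated that stirring may lower the threshold for thermal explosion. Motivated by this, Iyer, Novikov, Ryzhik and Zlato\v s~\cite{INRZ} proved that in every simply connected planar domain other than a disc some flow increases the maximum of the expected exit time. They also showed that in any dimension the unstirred ball is the worst case among domains of a given volume.

Each of these results concerns one quantity or one family of flows. Here we ask for the set of \emph{all} effects that steady stirring can produce. Let $\Omega\subset\R^n$ be a smooth bounded domain. By a \emph{flow} we mean a divergence free field $u\in C^1(\bar\Omega;\R^n)$ tangential to $\partial\Omega$. We write $\phi=R_uf$ for the solution of
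\begin{equation}\label{poisson}
\left\{\begin{array}{cl}
-\Delta\phi+u\cdot\nabla\phi=f&\text{in }\Omega,\\
\phi=0&\text{on }\partial\Omega.
\end{array}\right.
\end{equation}
Thus $R_u$ is the Green operator of the diffusion $dX_t=-u(X_t)\,dt+\sqrt2\,dB_t$, and $\tau^u=R_u1$ is its expected exit time from $\Omega$. Let $\G$ be the closure of the set of all $R_u$ in the operator norm of $L^2(\Omega)$.

There is one evident restriction on $\G$. Let $\E$ be the set of nondecreasing Lipschitz functions $\eta:\R\to\R$ with $\eta(0)=0$. When \eqref{poisson} is tested with $\eta(\phi)$ the drift disappears, and we get equality in
\begin{equation}\label{adm}
\int_\Omega\eta'(\phi)|\nabla\phi|^2\,dx\leq\int_\Omega f\,\eta(\phi)\,dx\qquad\text{for all }\eta\in\E.
\end{equation}
The inequality survives weak limits. We call a pair $(\phi,f)$ with $\phi\in H^1_0(\Omega)$ \emph{admissible} if \eqref{adm} holds. To see what this means, let
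\[
p_\phi(h)=\int_{\{\phi=h\}}|\nabla\phi|\,d\sigma
\]
be the diffusive flux through a level set. (For a Sobolev function, $p_\phi$ is the density of the image of $|\nabla\phi|^2dx$ under $\phi$.) Then \eqref{adm} is equivalent to
\begin{equation}\label{flux}
p_\phi(h)\leq\int_{\{\phi>h\}}f\,dx,\qquad p_\phi(-h)\leq-\int_{\{\phi<-h\}}f\,dx\qquad\text{for a.e. }h>0.
\end{equation}
Our main result is that in three or more dimensions there is no other restriction. Recall that a linear operator $P$ on $L^2(\Omega)$ is \emph{doubly substochastic} if $P1\leq1$, and $Pg\geq0$ and $\int Pg\leq\int g$ whenever $g\geq0$.

\begin{theorem}\label{main}
Let $n\geq3$. For a linear map $R:L^2(\Omega)\to H^1_0(\Omega)$ the following are equivalent.
\begin{enumerate}
\item[(i)] $R\in\G$, that is, $\|R_{u_k}-R\|_{L^2\to L^2}\to0$ for some flows $u_k$.
\item[(ii)] The pair $(Rf,f)$ is admissible for every $f\in L^2(\Omega)$.
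\item[(iii)] $R$ is a norm limit of operators $(-\Delta+\Lambda(I-P))^{-1}$ with Dirichlet conditions, where $\Lambda>0$ and $P$ is doubly substochastic.
\end{enumerate}
The flows in \textup{(i)} can be taken smooth and compactly supported in $\Omega$.
\end{theorem}

\begin{remark*}
The operators in (iii) describe a Brownian particle which also jumps at rate $\Lambda$ according to $P$. So a steady flow can imitate jumps $x\mapsto\Phi(x)$ along any measure preserving map, however irregular. It can also imitate $-\Delta+c(x)$ with bounded $c\geq0$, or $-\Delta+(-\Delta)^s$ with $0<s<1$. If $R$ is injective, the Trotter--Kato theorem shows that the solutions of the parabolic problems converge as well.
\end{remark*}

Several parts of $\G$ were known. Sending the amplitude of a fixed flow to infinity produces a diffusion on its space of streamlines~\cite{FW,BHN,FS}. Briane~\cite{Briane} gave an example of oscillating divergence free drifts in three dimensions whose limit contains a nonlocal term. The closest result to Theorem~\ref{main} is that of Camar-Eddine and Seppecher~\cite{CS}, who showed that for $n\geq3$ the Mosco closure of the energies $\int a(x)|\nabla\phi|^2dx$ is the set of Dirichlet forms. We borrow from that work the idea of joining distant points by thin connections. The operators there are symmetric. In our problem the perturbation is antisymmetric, the connections carry heat in one direction, and neither an energy functional nor a uniform sector condition is available.

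Theorem~\ref{main} determines the solutions that can be produced from a given source.

\begin{theorem}\label{profiles}
Let $n\geq3$ and $f\in L^2(\Omega)$. A function $\phi$ is an $L^2$ limit of solutions $R_{u_k}f$ if and only if $\phi\in H^1_0(\Omega)$ and $(\phi,f)$ is admissible. In particular, the limits of expected exit times are exactly the nonnegative $\tau\in H^1_0(\Omega)$ with
\[
\int_{\{\tau=h\}}|\nabla\tau|\,d\sigma\leq|\{\tau>h\}|\qquad\text{for a.e. }h>0.
\]
\end{theorem}

This removes the flow from optimization problems over flows. For instance, it is shown in~\cite{BKNR} that for $p>n/2$ one has $\|R_uf\|_{L^\infty}\leq C_p(\Omega)\|f\|_{L^p}$ for all flows, and both \cite{BKNR} and \cite{INRZ} ask about the best constant.

\begin{corollary}\label{Cp}
Let $n\geq3$, $p>n/2$ and $1/p+1/p'=1$. The best constant is
\[
C_p(\Omega)=\sup\bigl\{\|G\|_{L^{p'}}\ :\ 0\leq G\in H^1_0(\Omega),\ \ p_G\leq1\text{ a.e.}\bigr\}.
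\]
\end{corollary}

In the plane streamlines cannot pass over one another, and the flux inequality has to hold on each component separately.

\begin{theorem}\label{plane}
Let $\Omega\subset\R^2$ be simply connected. A function $\tau$ is an $L^2$ limit of expected exit times $\tau^{u_k}$ if and only if $0\leq\tau\in H^1_0(\Omega)\cap C(\bar\Omega)$ and, for each $h\geq0$ and each component $U$ of $\{\tau>h\}$, the set $U$ is simply connected and the pair $((\tau-h)\one_U,1)$ is admissible. The convergence is then uniform.
\end{theorem}

\begin{remark*}
Take a radial, piecewise linear function with values in $[0,1]$ and support in $\Omega$, equal to $1$ on an annulus and to $0$ near its center. A small multiple of it is admissible with $f=1$, but is excluded by Theorem~\ref{plane}. So Theorem~\ref{profiles} fails for $n=2$, and so does Theorem~\ref{main}, from which we deduce it.
\end{remark*}

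Our last result is about the explosion problem
\begin{equation}\label{explosion}
\left\{\begin{array}{cl}
-\Delta\phi+u\cdot\nabla\phi=\lambda e^\phi&\text{in }\Omega,\\
\phi=0&\text{on }\partial\Omega.
\end{array}\right.
\end{equation}
Let $\lambda_*(u)$ be the supremum of those $\lambda$ for which it has a classical solution, and let $\linf=\inf_u\lambda_*(u)$. Berestycki, Kiselev, Novikov and Ryzhik~\cite{BKNR} proved that $\linf>0$ and posed the problem of whether a minimizing flow exists. On a ball the zero flow is a minimizer~\cite{Novikov}. Guo and Gordon~\cite{GG} recently showed, for a class of nonlinearities, that in the plane a weak flow can lower the threshold when the domain is not a disc. We show that outside the case of the ball \emph{every} flow can be improved upon.

\begin{theorem}\label{expl}
Let $2\leq n\leq9$, and let $\Omega$ be simply connected if $n=2$. There is a flow with $\lambda_*(u)=\linf$ if and only if $\Omega$ is a ball. Moreover, if $n\geq3$ then
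\begin{equation}\label{minmax}
\linf=\inf_{\substack{\psi\in H^1_0(\Omega)\\ \psi\geq0,\ \psi\neq0}}\ \sup_{\eta\in\E}\ \frac{\int_\Omega\eta'(\psi)|\nabla\psi|^2\,dx}{\int_\Omega\psi\,e^{\eta(\psi)}\,dx}.
\end{equation}
\end{theorem}

\begin{remark*}
The bound $n\leq9$ ensures that \eqref{explosion} has a classical solution at $\lambda=\lambda_*(u)$. As in \cite{INRZ,GG}, our flows do not cross $\partial\Omega$. The proof of non-existence uses this condition, which is not a standing assumption in~\cite{BKNR}.
\end{remark*}

We obtain no bounds on the amplitude of the approximating flows, and we leave open the description of the whole set $\G$ for $n=2$.

Section~\ref{proofs} contains the proofs of Theorems~\ref{main}, \ref{profiles} and~\ref{plane}. They rest on two constructions of flows, Propositions~\ref{cond} and~\ref{net}, which are carried out in Section~\ref{constr}. Theorem~\ref{expl} is proved in Section~\ref{threshold}.

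\section{Proofs of the main results}\label{proofs}

We write $H=H^1_0(\Omega)$, with the norm $\|\nabla\phi\|_{L^2}$, and extend elements of $H$ by zero to $\R^n$. Then $J=-\Delta$ is an isometry of $H$ onto its dual $H^*$. Let $\B$ be the set of linear maps $H^*\to H$ of norm at most one. It contains every $R_u$.

Since $H\subset L^2\subset H^*$ are compact embeddings, $\B$ is compact in the operator norm of $L^2$. Moreover, $R_k\to R$ in $\B$ if and only if $R_kf\rightharpoonup Rf$ in $H$ for all $f\in H^*$, or equivalently for a dense set of $f$. Convergence of operators is always meant in this sense. In particular, $\G$ is a compact subset of $\B$.

Every flow is an $L^{n+1}$ limit of divergence free fields in $C_c^\infty(\Omega)$, and $\|R_u-R_v\|\leq C\|u-v\|_{L^{n+1}}$. So $\G$ does not change if only such fields are allowed.

Admissibility makes sense for $f\in H^*$, and it is a closed condition:
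\begin{equation}\label{closed}
\begin{gathered}
\text{if $(\phi_k,f_k)$ are admissible, $\phi_k\rightharpoonup\phi$ in $H$ and $f_k\to f$ in $H^*$,}\\
\text{then $(\phi,f)$ is admissible.}
\end{gathered}
\end{equation}
Indeed, $\eta(\phi_k)\rightharpoonup\eta(\phi)$ in $H$ for each $\eta\in\E$, and the left side of \eqref{adm} is $\|\tilde\eta(\phi)\|_H^2$, where $\tilde\eta\in\E$ and $\tilde\eta'=\sqrt{\eta'}$.

\subsection{Proof of Theorem~\ref{main}}
By \eqref{closed}, (i) implies (ii).

\subsubsection*{Condition \textup{(ii)} implies \textup{(iii)}}
Condition (ii) says that the possibly multivalued operator $R^{-1}-J$ is completely accretive, in a form of the notion of B\'enilan and Crandall~\cite{BC}. We will regularize it and take its Yosida approximation.

The choice $\eta(s)=s$ gives $\|Rf\|_H\leq\|f\|_{H^*}$. So $R$ extends to an element of $\B$, and by \eqref{closed} the pair $(Rf,f)$ is admissible for all $f\in H^*$. Let
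\[
\mathcal A=\{(\phi,b)\in H\times H^*:\phi=R(J\phi+b)\}=\{(Rf,\,f-JRf):f\in H^*\}.
\]
This is a closed linear subspace, hence weakly closed, and
\begin{equation}\label{accr}
\langle b,\eta(\phi)\rangle\geq0\qquad\text{for all }(\phi,b)\in\mathcal A,\ \eta\in\E.
\end{equation}

Fix $\eps\in(0,1)$ and $\Lambda>0$. For $t\in[0,1]$ put
\[
M_t=(1-t)J+t(\eps J+\Lambda),\qquad W_t=I+(M_t-J)R:H^*\to H^*.
\]
If $\phi=Rf$ and $b=f-J\phi$, then $W_tf=b+M_t\phi$, and \eqref{accr} gives $\langle W_tf,\phi\rangle\geq\eps\|\phi\|_H^2$. Hence
\[
\|f\|_{H^*}\leq\|W_tf\|_{H^*}+C\|\phi\|_H\leq C'\|W_tf\|_{H^*}
\]
uniformly in $t$. As $W_0=I$, the method of continuity shows that $W_1$ is invertible. Define $P=\Lambda RW_1^{-1}$. For $g\in L^2$, the function $z=Pg\in H$ then satisfies
\begin{equation}\label{resolvent}
\bigl(z,\ \Lambda(g-z)-\eps Jz\bigr)\in\mathcal A.
\end{equation}
By \eqref{accr}, $\int(g-z)\eta(z)\,dx\geq0$ for all $\eta\in\E$. If $g\geq0$, then $\eta(s)=\min(s,0)$ gives $z\geq0$, and $\eta(s)=\min(s_+/\delta,1)$ with $\delta\to0$ gives $\int z\leq\int g$. If $g=1$, then $\eta(s)=(s-1)_+$ gives $z\leq1$. So $P$ is doubly substochastic. Such an operator is a contraction in $L^2$, and therefore $(J+\Lambda(I-P))^{-1}\in\B$.

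Keep $\eps$ fixed, and let $\Lambda\to\infty$ along a sequence for which these operators converge to some $R^\eps\in\B$. Given $f\in H^*$, let
\[
\phi_\Lambda=(J+\Lambda(I-P))^{-1}f,\qquad z_\Lambda=P\phi_\Lambda,\qquad c_\Lambda=\Lambda(\phi_\Lambda-z_\Lambda)=f-J\phi_\Lambda.
\]
Then $\phi_\Lambda\rightharpoonup\phi=R^\eps f$ in $H$ and $c_\Lambda\rightharpoonup f-J\phi$ in $H^*$. By \eqref{resolvent} we have $(z_\Lambda,c_\Lambda-\eps Jz_\Lambda)\in\mathcal A$, so $\eps\|z_\Lambda\|_H^2\leq\langle c_\Lambda,z_\Lambda\rangle$ and $z_\Lambda$ is bounded in $H$. Since $\phi_\Lambda-z_\Lambda=c_\Lambda/\Lambda\to0$ in $H^*$, also $z_\Lambda\rightharpoonup\phi$. Consequently $(\phi,f-J\phi-\eps J\phi)\in\mathcal A$, which means that $\phi=R(f-\eps J\phi)$. Thus
\[
\|R^\eps f-Rf\|_H\leq\eps\|\phi\|_H\leq\eps\|f\|_{H^*},
\]
and (iii) follows on letting $\eps\to0$.

\subsubsection*{Condition \textup{(iii)} implies \textup{(i)}}
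We need two kinds of elements of $\G$. For an open set $T\subset\R^n$, possibly empty, let
\[
V_T=\{\phi\in H:\nabla\phi=0\text{ a.e. in }T\}.
\]
The first proposition says that stirring can raise the conductivity at will, and can make it infinite on $T$.

\begin{proposition}\label{cond}
Let $n\geq2$, and let $A\in L^\infty(\Omega;\R^{n\times n})$ satisfy $A\xi\cdot\xi\geq|\xi|^2$ for all $\xi\in\R^n$. Let $R_{A,T}f$ be the element $\phi\in V_T$ such that
\[
\int_\Omega A\nabla\phi\cdot\nabla\psi\,dx=\langle f,\psi\rangle\qquad\text{for all }\psi\in V_T.
\]
Then $R_{A,T}\in\G$.
\end{proposition}

The second concerns a network of well-mixed tanks, with fluid pumped from tank $j$ to tank $i$ at a rate $q_{ij}$. Let $T_0,\dots,T_N$ be open cubes with disjoint closures, such that $T_0$ is centered on $\partial\Omega$ and $\bar T_i\subset\Omega$ for $i\geq1$. Let $T=\bigcup_iT_i$ and assume that $\Omega\setminus\bar T$ is connected. Each $\phi\in V_T$ has a constant value $\phi_i$ on $T_i$, and $\phi_0=0$.

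\begin{proposition}\label{net}
Let $n\geq3$, and let $q_{ij}\geq0$, $0\leq i,j\leq N$, satisfy $\sum_jq_{ij}=\sum_jq_{ji}$ for each $i$. There is $R\in\G$ such that for every $f\in H^*$ the function $\phi=Rf$ belongs to $V_T$ and
\begin{equation}\label{neteq}
\int_\Omega\nabla\phi\cdot\nabla\psi\,dx+\sum_{i,j=0}^Nq_{ij}(\phi_i-\phi_j)\psi_i=\langle f,\psi\rangle\qquad\text{for all }\psi\in V_T.
\end{equation}
\end{proposition}

Assuming these for now, we show that $(J+\Lambda(I-P))^{-1}\in\G$ for any $\Lambda>0$ and any doubly substochastic $P$. This suffices because $\G$ is closed.

For small $\ell>0$ let $T_0$ be a cube of side $\ell$ centered at a fixed point of $\partial\Omega$, with one face parallel to the tangent plane there. Let $Q_1,\dots,Q_N$ be the cubes of the grid $\ell\mathbb Z^n$ whose closures lie in $\Omega\setminus\bar T_0$. Let $x_i$ be the center of $Q_i$, and let $T_i$ be the concentric cube of side $\theta\ell$, where $\theta<1/4$. Then $\Omega\setminus\bar T$ is connected. For $i,j\geq1$ set
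\[
q_{ij}=\Lambda\int_{Q_i}P\one_{Q_j}\,dx,\qquad q_{i0}=\Lambda\ell^n-\sum_{k\geq1}q_{ik},\qquad q_{0j}=\Lambda\ell^n-\sum_{k\geq1}q_{kj},
\]
and let $q_{00}=0$. These numbers are nonnegative because $P$ is doubly substochastic, and they satisfy the balance condition. Let $R^\ell\in\G$ be given by Proposition~\ref{net}. With the notation $\bar\phi=\sum_{i\geq1}\phi_i\one_{Q_i}$, we have
\begin{equation}\label{discrete}
\sum_{i,j=0}^Nq_{ij}(\phi_i-\phi_j)\psi_i=\Lambda\int_\Omega(\bar\phi-P\bar\phi)\,\bar\psi\,dx.
\end{equation}

The Poincar\'e inequality in each $Q_i$ gives $\|\phi-\bar\phi\|_{L^2(\bigcup Q_i)}\leq C_\theta\ell\|\phi\|_H$ for $\phi\in V_T$. We let $\theta\to0$ and $\ell\to0$ along a sequence with $C_\theta\ell\to0$. Since $|\Omega\setminus\bigcup Q_i|\to0$, whenever functions $\phi^\ell\in V_T$ converge weakly in $H$, the functions $\bar\phi^\ell$ converge to the same limit in $L^2$.

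Let $0\leq\chi_i\leq1$ be a cutoff equal to $1$ on $T_i$ and supported in the concentric cube of side $2\theta\ell$, with $|\nabla\chi_i|\leq C/(\theta\ell)$. For $\psi\in C_c^\infty(\Omega)$ and small $\ell$, the function
\[
\psi^\ell=\psi+\sum_{i\geq1}(\psi(x_i)-\psi)\chi_i
\]
is in $V_T$. The gradient of $\psi^\ell-\psi$ is uniformly bounded and vanishes outside a set of measure at most $(2\theta)^n|\Omega|$, so $\psi^\ell\to\psi$ in $H$. We use $\psi^\ell$ in \eqref{neteq} and pass to the limit by means of \eqref{discrete}. It follows that every weak limit point $\phi$ of $R^\ell f$ solves $J\phi+\Lambda(I-P)\phi=f$. Hence $R^\ell\to(J+\Lambda(I-P))^{-1}$. \qed

\subsection{Proof of Theorem~\ref{profiles}}\label{ssprof}
Necessity follows from \eqref{closed}. For the converse we build operators adapted to the level sets of a given $\phi\in H$. For a bounded Borel function $\alpha$ on $\R$ let
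\[
\phi_\alpha(x)=\int_0^{\phi(x)}\alpha(h)\,dh.
\]
Then $\nabla\phi_\alpha=\alpha(\phi)\nabla\phi$, so $\alpha\mapsto\phi_\alpha$ extends to an isometry of $L^2(p_\phi\,dh)$ onto a closed subspace $H_\phi\subset H$. If $\psi\in H_\phi$ and $\eta\in\E$, then $\eta(\psi)\in H_\phi$. This is clear when $\psi$ is a Lipschitz function of $\phi$, and follows in general by taking weak limits.

For a bounded Borel function $\kappa\geq1$ let $R^{\phi,\kappa}g$ be the element $\psi\in H_\phi$ with
\[
\int_\Omega\kappa(\phi)\nabla\psi\cdot\nabla\zeta\,dx=\int_\Omega g\zeta\,dx\qquad\text{for all }\zeta\in H_\phi.
\]
The choice $\zeta=\eta(\psi)$ shows that $(\psi,g)$ is admissible. By Theorem~\ref{main},
\begin{equation}\label{foliated}
R^{\phi,\kappa}\in\G.
\end{equation}

Now let $(\phi,f)$ be admissible. By the Riesz theorem there is $m\in L^2(p_\phi\,dh)$ with $\int f\phi_\alpha\,dx=\int m\alpha\,p_\phi\,dh$ for all $\alpha$. Inequality \eqref{adm} says that we may take $m\geq1$. For $\kappa_N=\min(m,N)$ we have $R^{\phi,\kappa_N}f=\phi_{m/\kappa_N}$. By dominated convergence $m/\kappa_N\to1$ in $L^2(p_\phi\,dh)$, so $R^{\phi,\kappa_N}f\to\phi$ in $H$. In view of \eqref{foliated}, this proves the theorem. \qed

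\begin{proof}[Proof of Corollary~\ref{Cp}]
The operators $R_u$ preserve positivity, and $R_u^*=R_{-u}$. So $C_p(\Omega)$ is the supremum of $\|R_ug\|_{L^{p'}}$ over all flows and all $0\leq g\in L^2$ with $\int g=1$. By \eqref{flux}, each such $G=R_ug$ has $p_G\leq1$.

Conversely, let $0\leq G\in H$ satisfy $p_G\leq1$, and let $0<t<\operatorname{ess\,sup}G$. With $g=\one_{\{G>t\}}/|\{G>t\}|$, the pair $(\min(G,t),g)$ satisfies \eqref{flux}. Theorem~\ref{profiles} and Fatou's lemma give $\|\min(G,t)\|_{L^{p'}}\leq C_p(\Omega)$. It remains to let $t$ increase to $\operatorname{ess\,sup}G$.
\end{proof}

\subsection{Proof of Theorem~\ref{plane}}
We will use the standard fact that in the plane
\begin{equation}\label{sup}
0\leq w\leq C\,|\{w>0\}|\qquad\text{whenever $(w,1)$ is admissible.}
\end{equation}
Here $w\geq0$ follows from the choice $\eta(s)=\min(s,0)$. For the upper bound let $a(h)=|\{w>h\}|$ and $y(h)=\int(w-h)_+dx$. The Faber--Krahn inequality and \eqref{adm} give $y\leq Ca\|\nabla(w-h)_+\|_{L^2}\leq Ca\sqrt y$. So $\sqrt y\leq Ca=-Cy'$, and $y$ vanishes for $h\geq2C\sqrt{y(0)}$, hence for $h\geq2C^2a(0)$.

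\subsubsection*{Necessity}
Let $\tau_k=\tau^{u_k}\to\tau$ in $L^2$. If $D$ is a bounded open set and $\tau_k\leq h$ on $\partial D$, then $w=(\tau_k-h)_+\one_D$ is in $H$. Testing the equation for $\tau_k$ with $\eta(w)$ shows that $(w,1)$ is admissible.

If $D$ is the interior of a Jordan curve, we claim that
\begin{equation}\label{maxmin}
\max_{\bar D}\tau_k\leq\max_{\partial D}\tau_k+C|D|,\qquad\min_{\bar D}\tau_k=\min_{\partial D}\tau_k.
\end{equation}
The inequality follows from \eqref{sup}. If $\partial D\subset\Omega$, then $D\subset\Omega$ and the equality is the minimum principle. Otherwise both of its sides vanish.

Equicontinuity now follows from a classical argument of Lebesgue (see \cite{SSSZ} for its use with divergence free drifts). Since $\tau_k$ is bounded in $H$, around each point there is a circle with radius in $(r,\sqrt r)$ on which $\tau_k$ oscillates by at most $C|\log r|^{-1/2}$. By \eqref{maxmin}, its oscillation inside that circle is at most $C|\log r|^{-1/2}+Cr$. So $\tau_k\to\tau$ uniformly, and $\tau$ also satisfies \eqref{maxmin}.

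Let $U$ be a component of $\{\tau>h\}$. By \eqref{maxmin}, $U$ contains the interior of each Jordan curve in $U$, so it is simply connected. For $h'>h$ and large $k$ we have $\tau_k\leq h'$ on $\partial U$, so $((\tau_k-h')_+\one_U,1)$ is admissible. We let $k\to\infty$ and then $h'\to h$, using \eqref{closed}.

\subsubsection*{Sufficiency}
Fix $\eps\in(0,1/2)$, and let $\delta>0$ be small depending on $\eps$. Call a component $U$ of $\{\tau>j\delta\}$, $j=0,1,\dots$, a \emph{node} of level $j$ if $\sup_U\tau>j\delta+\eps$. Its \emph{children} are the nodes of level $j+1$ contained in it. By uniform continuity of $\tau$, each node has area at least some $a>0$ which depends on $\eps$ but not on $\delta$.

The nodes form a finite forest whose leaves are disjoint sets. So there are at most $|\Omega|/a$ leaves, and at most as many nodes with two or more children. For the nodes $U$ with exactly one child $U'$, the sets $U\setminus U'$ are disjoint. Call such a node \emph{good} if $|U\setminus U'|\leq\sqrt\delta$. All but $2|\Omega|/a+|\Omega|/\sqrt\delta$ nodes are good. The number of nodes containing a point $x$ is between $(\tau(x)-\eps)/\delta$ and $\tau(x)/\delta+1$. Hence for small $\delta$,
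\begin{equation}\label{stairs}
\Bigl\|\tau-\delta\sum_{U\text{ good}}\one_{U'}\Bigr\|_{L^\infty}\leq2\eps.
\end{equation}

For a good node $U$ of level $j$ let
\begin{gather*}
E_U=\{x\in U:(j+\tfrac\eps4)\delta\leq\tau(x)\leq(j+1-\tfrac\eps4)\delta\},\\
Y_U=\{\psi\in H:\psi=0\text{ a.e. outside }U,\ \nabla\psi=0\text{ a.e. outside }E_U\}.
\end{gather*}
Note that $E_U$ is a compact subset of $U\setminus\overline{U'}$. Let $T=\R^2\setminus\bigcup E_U$.

We claim that $V_T$ is the orthogonal sum of the spaces $Y_U$. Indeed, any $\psi\in V_T$ is locally constant in $T$. The sets $\partial U$ and $\partial U'$ lie in $T$, and they are connected because $U$ and $U'$ are simply connected. So $\psi$ equals a constant $c$ near $\partial U$ and a constant $c'$ near $\partial U'$. The function equal to $0$ outside $U$, to $\psi-c$ in $U\setminus U'$, and to $c'-c$ in $U'$ belongs to $Y_U$ and has gradient $\one_{E_U}\nabla\psi$. These functions add up to $\psi$.

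Let $w_U\in Y_U$ solve $\int\nabla w_U\cdot\nabla\psi=\int\psi$ for all $\psi\in Y_U$, and let $c_U$ be its constant value on $U'$. Since $Y_U$ is invariant under composition with $\eta\in\E$, the pair $(w_U,1)$ is admissible. So $c_U\geq0$, and $((w_U-c_U)_+,1)$ is admissible too. By \eqref{sup},
\begin{equation}\label{wU}
0\leq w_U\leq c_U+C\sqrt\delta.
\end{equation}

Next we bound $c_U$ from below. Let $\delta'=(1-\frac\eps2)\delta$ and
\[
\chi=\one_U\min\bigl\{1,(\tau-(j+\tfrac\eps4)\delta)_+/\delta'\bigr\}\in Y_U.
\]
Admissibility of $((\tau-j\delta)\one_U,1)$ gives $\delta'\|\chi\|_H^2\leq\int\chi\leq|U|$. Let $\chi_0$ have the least norm among the elements of $Y_U$ equal to $1$ on $U'$. Then $\chi_0\geq0$, $\|\chi_0\|_H\leq\|\chi\|_H$, and $\chi_0$ is orthogonal to $w_U-c_U\chi_0$. Therefore $c_U\|\chi_0\|_H^2=\int\chi_0\geq|U'|$, and for small $\delta$,
\[
c_U\geq\delta'\,\frac{|U'|}{|U|}\geq\delta'\Bigl(1-\frac{\sqrt\delta}{a}\Bigr)\geq(1-\eps)\delta.
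\]

Thus $\kappa_U=c_U/((1-\eps)\delta)\geq1$. Let $A=\kappa_UI$ on each $E_U$ and $A=I$ elsewhere. Then $R_{A,T}\in\G$ by Proposition~\ref{cond}, and $R_{A,T}1=\sum_Uw_U/\kappa_U$. Each term equals $(1-\eps)\delta$ on $U'$ and vanishes outside $U$. By \eqref{wU}, it lies between $0$ and $\delta+C\sqrt\delta$ on $U\setminus U'$, and these sets are disjoint. So \eqref{stairs} yields $\|R_{A,T}1-\tau\|_{L^\infty}\leq(4+\|\tau\|_{L^\infty})\eps$ for small $\delta$. As $\eps$ is arbitrary, the proof is complete. \qed

\section{Properties of the smallest explosion threshold}\label{threshold}

In this section we prove Theorem~\ref{expl}. We write $L=-\Delta+u\cdot\nabla$ and $L^*=-\Delta-u\cdot\nabla$, and use the following facts from~\cite{BKNR}. For $0<\mu<\lambda_*(u)$, problem \eqref{explosion} with parameter $\mu$ has a minimal classical solution $\phi_\mu>0$. It increases with $\mu$, and the principal eigenvalue of $L-\mu e^{\phi_\mu}$ is positive. If $\mu<(1-\delta)\lambda_*(u)$, then $\phi_\mu\leq C(\delta)$ with a constant independent of $u$.

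\begin{lemma}\label{relaxed}
If $R\in\G$ and $0<\mu<\linf$, then $\zeta=\mu Re^\zeta$ for some bounded $\zeta\in H$.
\end{lemma}

\begin{proof}
Let $R_{u_k}\to R$. The minimal solutions $\zeta_k=\mu R_{u_k}e^{\zeta_k}$ are bounded in $L^\infty$, hence in $H$. A subsequence converges in $L^2$, and its limit is the required $\zeta$.
\end{proof}

The next lemma is essentially known. We recall the argument of \cite{CR}, with the drift handled as in \cite{CG,GG}.

\begin{lemma}\label{extremal}
Let $n\leq9$, let $u$ be a flow and let $\lambda=\lambda_*(u)$. There are $\phi,\psi\in C^2(\bar\Omega)$, positive in $\Omega$ and zero on $\partial\Omega$, such that
\begin{equation}\label{pair}
L\phi=\lambda e^\phi,\qquad L^*\psi=\lambda e^\phi\psi,\qquad\lambda\int_\Omega e^\phi\psi\,dx=\lambda\int_\Omega\phi\,e^\phi\psi\,dx=1.
\end{equation}
\end{lemma}

\begin{proof}
For $\lambda/2<\mu<\lambda$ there is $v>0$ with $Lv\geq\mu e^{\phi_\mu}v$. Multiplying by $\xi^2/v$, with $\xi\in C_c^\infty(\Omega)$, and completing the square gives
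\[
\mu\int e^{\phi_\mu}\xi^2\leq\int|\nabla\xi+\tfrac12\xi u|^2=\int|\nabla\xi|^2+\tfrac14\int|u|^2\xi^2.
\]
By density we may take $\xi=e^{\beta\phi_\mu}-1$ with $0<\beta<2$. For this $\xi$, the equation gives $\int|\nabla\xi|^2=\frac\beta2\mu\int e^{\phi_\mu}(e^{2\beta\phi_\mu}-1)$. So $e^{\phi_\mu}$ is bounded in $L^{2\beta+1}$, uniformly in $\mu$. Since $n\leq9$ we can have $2\beta+1>n/2$. Then $\phi_\mu$ is bounded in $L^\infty$, and hence in $C^{2,1/2}(\bar\Omega)$.

Let $\phi$ be the limit as $\mu\to\lambda$. The principal eigenvalue of $L-\lambda e^\phi$ is nonnegative, and the implicit function theorem shows that it is not positive. Let $\psi$ be the adjoint principal eigenfunction. Both $\lambda\int e^\phi\psi$ and $\lambda\int\phi e^\phi\psi$ equal $\int\psi L\phi$, so we can normalize them to be $1$.
\end{proof}

\begin{proof}[Proof of \eqref{minmax}]
Given a flow $u$, take $\lambda,\phi,\psi$ from Lemma~\ref{extremal}. For $\eta\in\E$, test the equation for $\psi$ with $\zeta=\eta(\psi)$. By \eqref{pair} and convexity of the exponential,
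\[
\int\eta'(\psi)|\nabla\psi|^2=\lambda\int\psi e^\phi\zeta=\lambda\int\psi e^\phi(1+\zeta-\phi)\leq\lambda\int\psi e^\zeta.
\]
So the right side of \eqref{minmax} is at most $\lambda_*(u)$, and hence at most $\linf$.

Conversely, let $\psi\in H$ be nonnegative and nonzero, and let $0<\mu<\linf$. We use the notation of Section~\ref{ssprof}. By \eqref{foliated} and Lemma~\ref{relaxed} there is a bounded $\zeta=\psi_\alpha\in H_\psi$ with $\zeta=\mu R^{\psi,1}e^\zeta$. That is,
\[
\int\alpha\beta\,p_\psi\,dh=\mu\int e^\zeta\psi_\beta\,dx\qquad\text{for all bounded }\beta.
\]
It follows that $\alpha\geq0$. Let $\eta_N\in\E$ have derivative $\min(\alpha,N)$. Then $\eta_N(\psi)$ increases to $\zeta$, and the case $\beta=1$ shows that the quotient in \eqref{minmax} with $\eta=\eta_N$ tends to $\mu$.
\end{proof}

We turn to the existence of a minimizer. On a ball, $\lambda_*(u)\geq\lambda_*(0)$ for all flows by \cite[Theorem~1.2]{Novikov}. For the rest of the section we assume that some flow satisfies $\lambda_*(u)=\linf$, and take $\lambda,\phi,\psi$ from Lemma~\ref{extremal}. We must show that $\Omega$ is a ball. Theorem~\ref{main} allows us to perturb $u$ by jumps as well as by flows.

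\begin{lemma}\label{variation}
If $n=2$, then $\nabla^\perp\phi\cdot\nabla\psi=0$. If $n\geq3$, then
\begin{equation}\label{comon}
(\phi(x)-\phi(y))(\psi(x)-\psi(y))\geq0\qquad\text{for all }x,y\in\Omega.
\end{equation}
\end{lemma}

\begin{proof}
If $n=2$, let $K=\nabla^\perp\chi\cdot\nabla$ with $\chi\in C_c^\infty(\Omega)$. If $n\geq3$, let $K\zeta=\zeta-\zeta\circ\Phi$, where $\Phi$ exchanges two disjoint balls $B_r(x),B_r(y)\subset\Omega$ by translation and fixes all other points. In both cases $R_t=(L+tK)^{-1}\in\G$ for $t\geq0$. In the second case this follows from Theorem~\ref{main}, because
\[
\int\eta(\zeta)K\zeta=\tfrac12\int\bigl(\eta(\zeta)-\eta(\zeta\circ\Phi)\bigr)(\zeta-\zeta\circ\Phi)\geq0.
\]

Let $\nu=\lambda e^\phi\psi$, which is a probability density, and let $\psi_t=R_t^*\nu$. By the $W^{2,p}$ estimates, $\psi_t=\psi+t\dot\psi+O(t^2)$ in $C^1(\bar\Omega)$, where $L^*\dot\psi=-K^*\psi$. By Hopf's lemma, $\dot\psi/\psi$ is bounded and $\psi_t/\psi=1+t\dot\psi/\psi+O(t^2)$ uniformly in $\Omega$.

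For small $t>0$ and $0<\mu<\lambda$, let $\zeta=\mu R_te^\zeta$ be given by Lemma~\ref{relaxed}, and put $m=\int\nu\zeta$. Jensen's inequality and \eqref{pair} give
\[
e^{m-1}\geq m=\mu\int\psi_te^\zeta=\frac\mu\lambda\int\nu\,e^{\zeta-\phi}\,\frac{\psi_t}\psi\geq\frac\mu\lambda\exp\Bigl(m-1+\int\nu\log\frac{\psi_t}\psi\Bigr).
\]
Letting $\mu\to\lambda$, we get $\int\nu\log(\psi_t/\psi)\leq0$. Dividing by $t$ and letting $t\to0$, we obtain
\[
0\geq\lambda\int e^\phi\dot\psi=\int\dot\psi\,L\phi=-\int\psi K\phi.
\]
For $n=2$ the claim follows by using all $\pm\chi$, and for $n\geq3$ by letting $r\to0$.
\end{proof}

Let $M=\max\phi$. The inequality $L\phi>0$ has three consequences.
\begin{enumerate}
\item[(a)] $\phi$ has no local minimum in $\Omega$. So each point of $\Omega$ is a limit of points where $\phi$ is smaller.
\item[(b)] Level sets of $\phi$ have measure zero, since $\nabla\phi$ and $\Delta\phi$ vanish a.e.\ on them.
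\item[(c)] For $0\leq h<M$, the set $\{\phi=h\}$ contains a point with $\nabla\phi\neq0$. This is Hopf's lemma in a ball which lies in $\{\phi>h\}$ and touches its boundary.
\end{enumerate}

Suppose that $\psi=\Psi(\phi)$ on $\{\phi\leq h_0\}$ for some function $\Psi$ and some $h_0\in(0,M)$. Then $\Psi\in C^2[0,h_0]$ by (c). Test both equations in \eqref{pair} with $\int_0^\phi\beta$, where $\beta\in C_c(0,h_0)$. The drift terms vanish, and for a.e.\ $h\in(0,h_0)$ we get
\[
p_\phi(h)=\lambda\int_{\{\phi>h\}}e^\phi,\qquad\Psi'(h)\,p_\phi(h)=\lambda\int_{\{\phi>h\}}e^\phi\psi.
\]
By (b) the right sides are continuous in $h$, so
\begin{equation}\label{average}
\Psi'(h)=\int_{\{\phi>h\}}e^\phi\psi\,dx\Big/\int_{\{\phi>h\}}e^\phi\,dx\qquad\text{for }0\leq h\leq h_0.
\end{equation}
Also, computing $\Psi'(\phi)L\phi\pm L^*\psi$, we find that on $\{\phi<h_0\}$
\begin{align}
-2\Psi'\Delta\phi-\Psi''|\nabla\phi|^2&=\lambda e^\phi(\Psi'+\Psi),\label{sum}\\
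2\Psi'\,u\cdot\nabla\phi+\Psi''|\nabla\phi|^2&=\lambda e^\phi(\Psi'-\Psi).\label{diff}
\end{align}

\begin{lemma}\label{function}
There is a function $\Psi$ such that $\psi=\Psi(\phi)$ in all of $\bar\Omega$.
\end{lemma}

\begin{proof}
Let $n\geq3$. If $\phi(x)=\phi(y)$ and $\psi(x)<\psi(y)$, then by \eqref{comon} the function $\phi$ is constant on the nonempty open set $\{\psi(x)<\psi<\psi(y)\}$. This contradicts (b).

Let $n=2$, and let $h_1$ be the least critical value of $\phi$. It is positive by Hopf's lemma. For $h<h_1$ the set $\{\phi=h\}$ is homeomorphic to $\partial\Omega$. So it is a single periodic orbit of $\nabla^\perp\phi$, with period
\[
\Pi(h)=\int_{\{\phi=h\}}\frac{d\sigma}{|\nabla\phi|}.
\]
By Lemma~\ref{variation}, $\psi=\Psi(\phi)$ on $\{\phi<h_1\}$. By \eqref{average}, $\Psi$ extends continuously to $h_1$, and by (a) the identity holds on $\{\phi\leq h_1\}$. It remains to show that $h_1=M$.

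Suppose that $h_1<M$. Then $\Psi\in C^2[0,h_1]$. The strong maximum principle gives $\psi>\Psi(h_1)$ in $\{\phi>h_1\}$, so $\Psi'(h_1)>\Psi(h_1)$ by \eqref{average}. Divide \eqref{diff} by $|\nabla\phi|$ and integrate over $\{\phi=h\}$ with $h<h_1$. The flux of $u$ through this curve is zero, so
\[
\Psi''(h)\,p_\phi(h)=\lambda e^h\bigl(\Psi'(h)-\Psi(h)\bigr)\Pi(h).
\]
Hence $\Pi(h)$ stays bounded as $h\uparrow h_1$.

Along an orbit, $\log|\nabla\phi|$ changes at a rate at most $\|D^2\phi\|_{L^\infty}$. By (c), for $h$ near $h_1$ the orbit passes close to a fixed point where $\nabla\phi\neq0$. So $|\nabla\phi|\geq c>0$ on all these orbits, and by (a) also on $\{\phi=h_1\}$. This contradicts the definition of $h_1$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{expl}]
We use Brock's version of Serrin's theorem \cite[Theorem~1]{Brock}. It implies that $\Omega$ is a ball if, for some bounded continuous $F$, there is a weak solution $w\in C^1(\bar\Omega)$ of $-\Delta w=F(w)$ which is positive in $\Omega$, vanishes on $\partial\Omega$, and has $|\nabla w|$ equal to a positive constant on $\partial\Omega$.

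The function $\Psi$ from Lemma~\ref{function} is continuous on $[0,M]$ and $C^2$ on $[0,M)$. By \eqref{average}, $\Psi'$ extends to a positive continuous function on $[0,M]$. Let $\Theta(h)=\int_0^h\sqrt{\Psi'}$ and $w=\Theta(\phi)\in C^1(\bar\Omega)$. By \eqref{sum}, on $\{\phi<M\}$ we have
\[
-\Delta w=F(w),\qquad\text{where }F(\Theta(h))=\frac{\lambda e^h(\Psi'(h)+\Psi(h))}{2\sqrt{\Psi'(h)}}.
\]
The function $F$ is continuous on $[0,\Theta(M)]$, and we extend it by a constant.

This equation holds weakly in all of $\Omega$. To see it, multiply a test function by $\min\{1,(M-\delta-\phi)_+/\delta\}$. The gradient of this cutoff contributes at most
\[
\frac C\delta\int_{\{\phi>M-2\delta\}}|\nabla\phi|^2=\frac{C\lambda}\delta\int e^\phi(\phi-M+2\delta)_+\leq C'|\{\phi>M-2\delta\}|,
\]
which tends to zero with $\delta$ by (b).

Finally, on $\partial\Omega$ we have $u\cdot\nabla\phi=0$ because $u$ is tangential. Since $\Psi(0)=0$, equation \eqref{diff} becomes $\Psi''(0)|\nabla\phi|^2=\lambda\Psi'(0)>0$ there. So $|\nabla w|$ is a positive constant on $\partial\Omega$, and $\Omega$ is a ball.
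\end{proof}

\section{Proofs of Propositions~\ref{cond} and~\ref{net}}\label{constr}

As in \cite{FP}, we describe flows by stream matrices. If $S$ is a smooth antisymmetric matrix field, then $u_j=-\sum_i\partial_iS_{ij}$ is divergence free and
\begin{equation}\label{stream}
\int_\Omega S\nabla\phi\cdot\nabla\psi\,dx=\int_\Omega(u\cdot\nabla\phi)\,\psi\,dx\qquad\text{for }\phi,\psi\in H.
\end{equation}
Every divergence free $u\in C_c^\infty(\R^n;\R^n)$ arises in this way: take $S_{ij}=\partial_iw_j-\partial_jw_i$, where $w$ is the Newtonian potential of $u$.

\begin{proof}[Proof of Proposition~\ref{cond}]
The mechanism is Taylor dispersion~\cite{Taylor}: a fine shear flow adds diffusivity along its own direction. We first take $T=\emptyset$ and write $R_A=R_{A,\emptyset}$.

If $A_k\to A$ boundedly a.e., and the $A_k$ obey the same lower bound as $A$, then
\[
\|R_{A_k}f-R_Af\|_H\leq\|(A_k-A)\nabla R_Af\|_{L^2}\to0.
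\]
So we may assume that $A-I$ is continuous and compactly supported in $\Omega$. We may then replace it by $\sum_k\chi_k^2\,(A(x_k)-I)$, where $\sum_k\chi_k^2=1$ is a fine smooth partition of unity and $x_k\in\operatorname{supp}\chi_k$. After diagonalizing the symmetric parts of these constant matrices, we are left with
\[
A=I+S+\sum_{k=1}^ma_k^2\,e_k\otimes e_k,
\]
where $S$ is antisymmetric, $S$ and $a_k$ are in $C_c^\infty(\Omega)$, and $e_k$ are constant unit vectors. We use induction on $m$, for all $S$ at once. The case $m=0$ is \eqref{stream}.

Write $A=A'+a^2e\otimes e$, where $A'$ has $m-1$ rank one terms. Choose a unit vector $\xi\perp e$, and put $\kappa=A'\xi\cdot\xi\geq1$, $c=a\sqrt{2\kappa}$ and $\vartheta=\xi\cdot x/\eps$. Define $A_\eps$ by
\[
A_\eps v=A'v+c\cos\vartheta\,\bigl[(\xi\cdot v)e-(e\cdot v)\xi\bigr].
\]
The added matrix is antisymmetric, so $R_{A_\eps}\in\G$ by the induction hypothesis.

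Given $\phi\in C_c^\infty(\Omega)$, let $b=c\,(e\cdot\nabla\phi)/\kappa$ and $\phi_\eps=\phi+\eps b\sin\vartheta$. Since $\frac12cb=a^2\,e\cdot\nabla\phi$, a direct computation gives
\[
A_\eps\nabla\phi_\eps=A\nabla\phi+X_1\cos\vartheta+X_2\cos2\vartheta+O(\eps)
\]
uniformly, where
\[
X_1=bA'\xi+c(\xi\cdot\nabla\phi)e-c(e\cdot\nabla\phi)\xi,\qquad X_2=\tfrac12cb\,e.
\]
Both fields are orthogonal to $\xi$. So $\nabla\cdot(X_k\cos k\vartheta)=(\nabla\cdot X_k)\cos k\vartheta$, which tends to zero weakly in $L^2$ and strongly in $H^*$. Thus $-\nabla\cdot A_\eps\nabla\phi_\eps$ converges in $H^*$ to $f=-\nabla\cdot A\nabla\phi$, and $R_{A_\eps}f\rightharpoonup\phi=R_Af$. Such $f$ are dense in $H^*$, so $R_A\in\G$.

For general $T$, let $\phi_N=R_{A+N\one_TI}f$. Then $\|\phi_N\|_H^2+N\int_T|\nabla\phi_N|^2$ is bounded. Every weak limit point of $\phi_N$ therefore lies in $V_T$ and satisfies the equation which defines $R_{A,T}f$. Hence $R_{A,T}\in\G$.
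\end{proof}

\begin{proof}[Proof of Proposition~\ref{net}]
We join the tanks by pipes of radius $\rho\to0$ which carry fixed fluxes. The hypothesis $n\geq3$ lets the pipes avoid each other, and makes their exchange of heat with the surrounding medium negligible.

\emph{Step 1: the flow.} The diagonal entries $q_{ii}$ play no role. By the balance condition, the others decompose into cycles. That is, there are finitely many cyclic sequences of distinct indices, each with a positive weight, such that for $i\neq j$ the number $q_{ij}$ is the total weight of the cycles in which $i$ immediately follows $j$.

For each step $j\to i$ of each cycle choose a smooth embedded compact arc $\Gamma\subset\Omega$ from an interior point of a face of $T_j$ to an interior point of a face of $T_i$. We require that $\Gamma$ meets $\bar T$ only at its ends, and that near them it is straight and normal to the faces. Since $\Omega\setminus\bar T$ is connected and $n\geq3$, the arcs can be chosen pairwise disjoint.

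Join consecutive arcs of each cycle inside the cubes, to get a smooth closed curve $\gamma$ which is straight near its crossings of $\partial T$. Let $q_\gamma$ be the weight of the cycle. Let $\omega\geq0$ be a smooth function with integral one, supported in the unit ball, and set
\[
u_\rho(x)=\sum_\gamma q_\gamma\,\rho^{-n}\oint\omega\Bigl(\frac{x-\gamma(t)}\rho\Bigr)\gamma'(t)\,dt.
\]
This field is smooth, divergence free and compactly supported in $\R^n$. By \eqref{stream} and Proposition~\ref{cond} there is $R^\rho\in\G$ such that $\phi^\rho=R^\rho f\in V_T$ and
\begin{equation}\label{pipeeq}
\int_{\Omega\setminus\bar T}\nabla\phi^\rho\cdot(\nabla\psi+\psi u_\rho)\,dx=\langle f,\psi\rangle\qquad\text{for all }\psi\in V_T.
\end{equation}

Let $\Gamma_\rho=\{x\notin\bar T:\operatorname{dist}(x,\Gamma)<\rho\}$. For small $\rho$ these pipes are disjoint subsets of $\Omega$, and $u_\rho$ vanishes in the rest of $\R^n\setminus\bar T$. Fix an arc $\Gamma$ from $T_j$ to $T_i$, and let $q$ be the weight of its cycle. In a small fixed ball $B$ around its starting point use coordinates $x=(y,s)\in\R^{n-1}\times\R$ in which $T_j=\{s<0\}$ and $\Gamma=\{y=0,\ s\geq0\}$. In $B\setminus T_j$ the field $u_\rho$ points in the direction of increasing $s$, with speed
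\[
v(y)=q\rho^{1-n}\bar\omega(y/\rho),\qquad\bar\omega(y)=\int_\R\omega(y,s)\,ds.
\]
So the flux through the pipe is $q$, and by the divergence theorem
\begin{equation}\label{pipeflux}
\int_{\Gamma_\rho}u_\rho\cdot\nabla\phi\,dx=q(\phi_i-\phi_j)\qquad\text{for all }\phi\in V_T.
\end{equation}

\emph{Step 2: a boundary layer at the inlet.} We construct a Lipschitz function $0\leq Z_\Gamma\leq1$, depending on $\rho$, which vanishes on $T_j$ and at distance more than $\sqrt\rho$ from $\Gamma$, and satisfies
\begin{equation}\label{layer}
\bigl\|\nabla Z_\Gamma-\one_{\Gamma_\rho}(1-Z_\Gamma)u_\rho\bigr\|_{L^2}\to0\qquad\text{as }\rho\to0.
\end{equation}

Let $d=\operatorname{dist}(\cdot,\Gamma)$. Let $\zeta$ equal $1$ for $d\leq\rho$, vanish for $d\geq\sqrt\rho$, and be affine in $\log d$ in between. Since $|\{d<r\}|\leq Cr^2$ for $r<1$, we have $\|\nabla\zeta\|_{L^2}^2\leq C/|\log\rho|$. Next let
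\[
\beta=\min\Bigl\{1,\frac{s_+}{\max(|y|,\rho)}\Bigr\}\ \text{ in }B,\qquad\beta=1\ \text{ outside }B.
\]
For small $\rho$ we have $\beta=1$ on the part of the support of $\zeta$ near $\partial B$. So $\zeta\beta$ is Lipschitz, and it vanishes on $T_j$. In $B$ we have $|\nabla\beta|\leq2/|x|$, which is square integrable because $n\geq3$. As $\zeta\to0$ a.e., we conclude that $\|\nabla(\zeta\beta)\|_{L^2}\to0$.

Let $D_\rho=\{|y|<\rho,\ 0<s<\rho\}\subset\Gamma_\rho$. Then $\zeta\beta=1$ on $\Gamma_\rho\setminus D_\rho$ and $\zeta\beta=s/\rho$ on $D_\rho$. Define
\[
Z_\Gamma=1-\Bigl(1-\frac s\rho\Bigr)e^{-sv(y)}\ \text{ in }D_\rho,\qquad Z_\Gamma=\zeta\beta\ \text{ elsewhere}.
\]
The two expressions agree on $\partial D_\rho$, because $v=0$ for $|y|=\rho$. Outside $D_\rho$ the field in \eqref{layer} is $\nabla(\zeta\beta)$. Inside $D_\rho$ we have $\partial_sZ_\Gamma-(1-Z_\Gamma)v=\rho^{-1}e^{-sv}$ and $\nabla_yZ_\Gamma=s(1-Z_\Gamma)\nabla v$, so
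\[
|\nabla Z_\Gamma-(1-Z_\Gamma)u_\rho|^2\leq\rho^{-2}+s^2|\nabla v|^2e^{-2sv}.
\]

The integral of the first term over $D_\rho$ is $C\rho^{n-2}$. For the second, note that $|\nabla\bar\omega|^2\leq C\bar\omega$, since $\bar\omega$ is nonnegative with bounded second derivatives. Hence $|\nabla v|^2\leq C\rho^{-n-1}v$, and the second term is at most $C\rho^{-n}sv\,e^{-2sv}$. After rescaling, its integral is at most
\[
C\int_{D_1}te^{-2t}\,dy\,ds,\qquad t=q\rho^{2-n}s\,\bar\omega(y).
\]
At each point either $t=0$ or $t\to\infty$. So this integral tends to zero by bounded convergence, and \eqref{layer} is proved.

\emph{Step 3: passing to the limit.} We use Tartar's method of oscillating test functions. Let $\psi\in V_T$ be bounded. Write $i(\Gamma)$ for the index of the tank at which $\Gamma$ ends, and set
\[
\psi^\rho=\psi+\sum_\Gamma(\psi_{i(\Gamma)}-\psi)Z_\Gamma.
\]
For small $\rho$ the terms of the sum have disjoint supports in $\Omega$, and each vanishes on every tank. So $\psi^\rho\in V_T$, and clearly $\psi^\rho\to\psi$ in $L^2$. On $\Gamma_\rho$ we have $\psi^\rho=\psi_{i(\Gamma)}-(\psi_{i(\Gamma)}-\psi)(1-Z_\Gamma)$. Therefore, in $\Omega\setminus\bar T$,
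\begin{multline*}
\nabla\psi^\rho+\psi^\rho u_\rho=\nabla\psi+\sum_\Gamma\psi_{i(\Gamma)}\one_{\Gamma_\rho}u_\rho\\
+\sum_\Gamma\Bigl[(\psi_{i(\Gamma)}-\psi)\bigl(\nabla Z_\Gamma-\one_{\Gamma_\rho}(1-Z_\Gamma)u_\rho\bigr)-Z_\Gamma\nabla\psi\Bigr].
\end{multline*}
The last sum tends to zero in $L^2$, by \eqref{layer} and dominated convergence.

Let $f\in L^2$ and use $\psi^\rho$ in \eqref{pipeeq}. Since $\phi^\rho$ is bounded in $H$, identity \eqref{pipeflux} gives
\[
\int_\Omega\nabla\phi^\rho\cdot\nabla\psi\,dx+\sum_{i,j}q_{ij}(\phi_i^\rho-\phi_j^\rho)\psi_i=\int_\Omega f\psi\,dx+o(1).
\]
Any limit point $R\in\G$ of $R^\rho$ thus has range in $V_T$ and satisfies \eqref{neteq} for $f\in L^2$ and bounded $\psi\in V_T$. The general case follows by truncating $\psi$ and by density of $L^2$ in $H^*$.
\end{proof}

\end{document}
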